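\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\cO}{\mathcal O}
\newcommand{\Ga}{\widehat{{\mathbb G}_a}}
\newcommand{\h}{\hat{\ }}
\newcommand{\ra}{\rightarrow}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[The first $p$-jet space of an elliptic curve]
{The first $p$-jet space of an elliptic curve:\\
a short proof of the Buium--Saha theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Buium and Saha showed that if Frobenius does not lift to an elliptic curve
then the first $p$-jet space of the curve carries only constant functions,
and Frobenius does not lift to that space either. We derive the first
statement from a trace and the second from one coefficient of a $1$-form.
\end{abstract}

\maketitle

\section{Introduction and main result}

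This note gives a short proof of the main theorem of Buium and Saha
\cite{BS}, restated as Theorem \ref{main} below. We first fix the
terminology. Throughout, $p$ is an odd prime, $k$ is an algebraic closure of
${\mathbb F}_p$, and $R=W(k)=\widehat{{\mathbb Z}_p^{ur}}$. A hat denotes
$p$-adic completion, and $p$-adic formal schemes over $R$ are called
{\it $p$-formal schemes}. A {\it lift of Frobenius} on a $p$-formal scheme
$Z$ is a ${\mathbb Z}_p$-endomorphism of $Z$ inducing the absolute Frobenius
on $Z\otimes_R k$; for an $R$-scheme $X$ the term refers to $\widehat{X}$.
Buium \cite{char} attached to each $R$-scheme $X$ of finite type a tower of
$p$-formal schemes $J^n(X)$, its {\it $p$-jet spaces}, whose functions are
the arithmetic differential equations of \cite{book}. The properties of $J^1$
that we need are listed in section 2.

\begin{theorem}[Buium--Saha]
\label{main}
Suppose that $E$ is an elliptic curve over $R$ admitting no lift of
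Frobenius. Then:

1) $\cO(J^1(E))=R$;

2) $J^1(E)$ admits no lift of Frobenius.
\end{theorem}

\begin{remark}
The proof starts from the fact that $J^1(E)$ is an extension of $\widehat{E}$
by the additive group $\Ga$. The class $c\in H^1(\widehat{E},\cO)$ of the
underlying torsor is non-zero by the hypothesis on $E$. If a global function
is non-constant mod $p$, its zero locus is finite and flat over
$\widehat{E}$, of some degree $n\geq 1$. Adding up the zeros in each fiber
gives $nc=0$, which is impossible because $H^1(\widehat{E},\cO)$ is torsion
free. This yields assertion 1). It follows that all global $1$-forms on
$J^1(E)$ are invariant. But pulling back a suitable invariant form by a lift
of Frobenius would create a term $x^{p-1}dx$ along $\Ga$, and invariant forms
have no such term. This yields assertion 2).
\end{remark}

\begin{remark}
Here is how this compares with earlier work.

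1) The only earlier proof of the full theorem known to us is the one in
\cite{BS}. There $\cO(J^1(E))$ is embedded in $\cO(\Ga)$, and its reduction
mod $p$ is analyzed as the ring of a homogeneous curve. An argument with
derivations of integral extensions then turns a non-constant function into a
$\delta$-character of order $1$, which is excluded by \cite{book},
Proposition 7.15. Assertion 2) is obtained by passing through $J^1(J^1(E))$
to split $J^2(E)\ra J^1(E)$, and then applying the structure theorems for
$\delta$-characters of order $2$ (\cite{book}, Theorems 7.22 and 7.34). The
proof below uses no $\delta$-characters, no higher or iterated jet spaces,
and no result of \cite{BS}.

2) The space $J^1(E)$ is closely related to the universal vectorial extension
of $E$; cf.\ \cite{BS, pandit}. Maculan \cite{maculan} proved that rigid
analytic functions on the universal vectorial extension of an abelian variety
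in characteristic zero are constant. This is an analogue of assertion 1) in
all dimensions. In the case of good reduction over a $p$-adic field his
argument uses the inverse limit under multiplication by $p$ and the
surjectivity of the Hodge--Tate map. Our argument is elementary, but it needs
the fibers of the extension to have dimension one.
\end{remark}

\begin{remark}
The tools themselves are not new. Lemma \ref{division} is Weierstrass
division (cf.\ \cite{BGR}, 5.2.1), Lemma \ref{torsion} is standard, and it is
a classical principle that a torsor under a commutative group is killed by
the degree of any multisection. The computation of the coefficient of
$x^{p-1}dx$ is essentially the one by which Buium \cite{lie}, Theorem 3.2,
excludes ``Lie invariant'' lifts of Frobenius on affine groups with suitable
unipotent elements. It reflects the fact that a lift of Frobenius, divided by
$p$, induces the inverse Cartier operator on $1$-forms; cf.\ \cite{DI, MS}.
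Our contribution is the observation that these tools suffice for Theorem
\ref{main}.
\end{remark}

\section{Review of the first $p$-jet space and two lemmas}

A bar denotes reduction mod $p$. Let $E$ be any elliptic curve over $R$ and
put $J=J^1(E)$. This is a smooth commutative group in the category of
$p$-formal schemes, and it comes with a homomorphism $\pi:J\ra\widehat{E}$.
We use three basic facts about it, all from \cite{char, book}.

\smallskip

(a) There is a morphism $\phi:J\ra\widehat{E}$ over ${\mathbb Z}_p$ whose
reduction is $\overline{\pi}$ followed by the absolute Frobenius of
$\overline{E}$. (On functions it is $a\mapsto a^p+p\delta a$, with $\delta$
the universal $p$-derivation.) So any section $s$ of $\pi$ gives a lift of
Frobenius $\phi\circ s$ on $E$.

(b) If $Y\subset E$ is an affine open set with an \'etale coordinate $T$ then
$\pi^{-1}(\widehat{Y})=\operatorname{Spf}\,\cO(Y)[T']\h$, where $T'$ is a
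variable; cf.\ \cite{book}, Proposition 3.13. In particular $\pi$ has a
section over $\widehat{Y}$.

(c) The kernel of $\pi$ is isomorphic to $\Ga=\operatorname{Spf}\,R[x]\h$;
cf.\ \cite{char}, Proposition 2.2 and Lemma 2.3, or \cite{book}, p.~127.
(The isomorphism comes from the logarithm of the formal group of $E$; this is
the only place where $p$ needs to be odd.) We write $\iota:\Ga\ra J$ for the
inclusion of the kernel.

\smallskip

Cover $\widehat{E}$ by non-empty open sets $U_i=\widehat{Y_i}$ as in (b), and
choose sections $s_i:U_i\ra J$ of $\pi$. Put $U_{ij}=U_i\cap U_j$,
$B_i=\cO(U_i)$, and $B_{ij}=\cO(U_{ij})$. These rings are $p$-adically
complete and have no $p$-torsion. Since $\overline{E}$ is an integral
projective curve, the $U_{ij}$ are affine and non-empty, the maps
$\overline{B_i}\ra\overline{B_{ij}}$ are injective, and
$\cO(\overline{E})=k$. By (c), the map $P\mapsto P-s_i(\pi(P))$ is a function
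$x_i$ on $\pi^{-1}(U_i)$, and $(\pi,x_i)$ identifies $\pi^{-1}(U_i)$ with
$U_i\times\Ga$. Thus
\begin{equation}
\label{charts}
\cO(\pi^{-1}(U_i))=B_i[x_i]\h,\qquad x_i-x_j=c_{ij},\qquad
c_{ij}:=s_j-s_i\in\Ga(U_{ij})=B_{ij}.
\end{equation}

\begin{remark}
\label{forms}
By $1$-forms on a smooth $p$-formal scheme we mean sections of the
$p$-adically completed sheaf $\Omega$ of differentials over $R$. Let $G$ be a
smooth commutative group in $p$-formal schemes, with zero section $e$. Each
element of $e^*\Omega_G$ extends uniquely to a translation invariant
$1$-form, and an $R$-basis of the invariant forms is an $\cO_G$-basis of
$\Omega_G$. (Apply \cite{BLR}, 4.2, Propositions 1 and 2, modulo each power
of $p$.) Homomorphisms pull invariant forms back to invariant forms, and the
invariant forms on $\Ga$ are the elements of $R\,dx$.
\end{remark}

\begin{lemma}
\label{division}
Let $B$ be a $p$-adically complete ring without $p$-torsion. Let
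$f\in B[x]\h$ be such that $\overline{f}\in\overline{B}[x]$ has degree $n$
and invertible leading coefficient. Then $B[x]\h/(f)$ is a free $B$-module
with basis $1,x,\dots,x^{n-1}$.
\end{lemma}

\begin{proof}
The $B$-linear map
$$B[x]\h\oplus B^n\ra B[x]\h,\qquad
(q,r_0,\dots,r_{n-1})\mapsto qf+r_0+r_1x+\dots+r_{n-1}x^{n-1},$$
is bijective mod $p$, by Euclidean division. Its source and target are
$p$-adically complete and have no $p$-torsion, so it is bijective.
\end{proof}

The next lemma expresses that $H^1(\widehat{E},\cO)$ is torsion free.

\begin{lemma}
\label{torsion}
Let $\gamma_{ij}\in B_{ij}$ and $t_i\in B_i$ satisfy $n\gamma_{ij}=t_i-t_j$
for all $i,j$, where $n\geq 1$ is an integer. Then there are $b_i\in B_i$
with $\gamma_{ij}=b_i-b_j$ for all $i,j$.
\end{lemma}

\begin{proof}
Integers prime to $p$ are units in $R$, so by induction it suffices to treat
$n=p$. In that case the $\overline{t_i}$ glue to an element of
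$\cO(\overline{E})=k$. Lift it to $r\in R$ and take $b_i=(t_i-r)/p$.
\end{proof}

\section{Proof of Theorem \ref{main}}

{\it Proof of assertion 1}.

\medskip

{\it Step 1}. It is enough to show that $\overline{f}\in k$ for every
$f\in\cO(J)$. Indeed, as $\cO_J$ has no $p$-torsion, we can then write
$f=r_0+pf_1$ with $r_0\in R$ and $f_1\in\cO(J)$, then $f_1=r_1+pf_2$, and so
on; hence $f=\sum r_mp^m\in R$.

So suppose that $f\in\cO(J)$ and $\overline{f}\notin k$. Over $U_i$ the
function $\overline{f}$ is a polynomial in $\overline{B_i}[x_i]$. By
\eqref{charts}, over $U_{ij}$ the $i$-th and $j$-th polynomials differ by a
translation of the variable, which changes neither the degree nor the leading
coefficient. Hence all these polynomials have the same degree $n$, and their
leading coefficients glue to a non-zero element of $\cO(\overline{E})=k$.
Since $\overline{f}\notin k$ we have $n\geq 1$.

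\medskip

{\it Step 2}. By Step 1 and Lemma \ref{division}, the algebras
$$C_i=\cO(\pi^{-1}(U_i))/(f),\qquad C_{ij}=\cO(\pi^{-1}(U_{ij}))/(f)$$
are free over $B_i$ and $B_{ij}$ respectively, each with basis
$1,x_i,\dots,x_i^{n-1}$. So $C_{ij}=C_i\otimes_{B_i}B_{ij}$ and, by symmetry,
$C_{ij}=C_j\otimes_{B_j}B_{ij}$. Put
$$t_i=\operatorname{Tr}_{C_i/B_i}(x_i)\in B_i.$$
Traces commute with base change, so applying
$\operatorname{Tr}_{C_{ij}/B_{ij}}$ to the equation $x_i-x_j=c_{ij}$ gives
$$t_i-t_j=nc_{ij}.$$
By Lemma \ref{torsion} there are $b_i\in B_i=\Ga(U_i)$ with
$b_i-b_j=c_{ij}=s_j-s_i$. The sections $s_i+b_i$ therefore glue to a section
of $\pi$ over $\widehat{E}$. By (a), $E$ has a lift of Frobenius, contrary to
the hypothesis.
\qed

\bigskip

{\it Proof of assertion 2}.

\medskip

{\it Step 1}. Choose $i$ such that $U_i$ contains the origin, and let $T$ be
an \'etale coordinate on $U_i$. Subtracting constants, we may assume $T(0)=0$
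and $s_i(0)=0$. Put $V=\pi^{-1}(U_i)$. Then $\iota$ factors through $V$, with
$\iota^*T=0$ and $\iota^*x_i=x$; accordingly we write $x$ for $x_i$. Let
$\eta$ be the invariant $1$-form on $J$ that agrees with $dx$ at the origin.
By Remark \ref{forms}, $\iota^*\eta=dx$. As $dT,dx$ is a basis of the
$1$-forms on $V$, we can write
$$\eta|_V=a\,dT+b\,dx,\qquad a,b\in\cO(V),\qquad \iota^*b=1.$$

Suppose that $\Phi$ is a lift of Frobenius on $J$. By assertion 1) we have
$\cO(J)=R$. So $\Phi^*$ maps $R$ into itself, and hence acts on $1$-forms.
Also, by Remark \ref{forms}, the equality $\cO(J)=R$ forces every global
$1$-form on $J$ to be invariant. Applying this to $\Phi^*\eta$ we get
\begin{equation}
\label{constant}
\iota^*\Phi^*\eta\in R\,dx.
\end{equation}

\medskip

{\it Step 2}. The map $\Phi$ is the identity on the underlying topological
space, so it preserves $V$. Write $\Phi^*T=T^p+pu$ and $\Phi^*x=x^p+pv$ with
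$u,v\in\cO(V)$. Since $\Phi^*a\equiv a^p$ and $\Phi^*b\equiv b^p$ mod $p$, we
have on $V$
$$\Phi^*\eta\equiv p\,a^p(T^{p-1}dT+du)+p\,b^p(x^{p-1}dx+dv)\pmod{p^2}.$$
Put $h=\iota^*(a^pu+v)\in R[x]\h$. Using $\iota^*T=0$, $\iota^*b=1$, and
$d(a^p)\equiv 0$ mod $p$, we obtain
$$\iota^*\Phi^*\eta\equiv p\Big(x^{p-1}+\frac{dh}{dx}\Big)dx\pmod{p^2}.$$
The coefficient of $x^{p-1}$ in $dh/dx$ is $p$ times the coefficient of $x^p$
in $h$. So the coefficient of $x^{p-1}dx$ in $\iota^*\Phi^*\eta$ is congruent
to $p$ mod $p^2$, and in particular is non-zero. This contradicts
\eqref{constant}.
\qed

\end{document}
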